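\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\tV}{\widetilde{\calV}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\FMU}{\mathfrak{F}^{\MU}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rO}{\mathrm{O}}
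\newcommand{\BGL}{\mathrm{BGL}_1}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\ind}{ind}

\title[Spectral Viterbo isomorphism: the twist and descent]{Spectral Viterbo isomorphism: \\ the complex-oriented twist and descent to the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blakey expressed the MU-Floer homotopy type of $T^*Q$ as the Thom spectrum of an index-theoretic local system on the free loop space of $Q$, and conjectured a homotopy-theoretic formula for it. We compute this local system for every closed manifold $Q$. The conjectured formula must be twisted by $-TQ$, and without this twist it fails even for a 7-connected manifold. We then give a $K$-theoretic criterion for the MU-Floer homotopy type to be base-changed from the sphere spectrum, and show that its hypotheses cannot be dropped. For $T^*\bbC P^n$ it is base-changed exactly when $n=1$ or $n$ is even, which settles a case left open by Blakey and Porcelli.
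\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $Q$ be a closed connected smooth manifold with free loop space $\calL Q$. Viterbo's theorem computes the symplectic cohomology of $T^*Q$ as the homology of $\calL Q$. Over $\bbZ$ one needs local coefficients, cf. \cite{Kra18,Abo14}. Symplectic cohomology has a canonical lift to an MU-module $\FMU$, and Blakey \cite[Theorem 1.2]{Bla26} proved that
\begin{equation}\label{eqn:blakey}
\FMU\simeq(\calL Q)^{\Sigma^{-\dim Q}\calV\otimes\epsilon}.
\end{equation}
Here $X^\Psi$ is the colimit of a local system $\Psi$ on $X$. The system $\epsilon$ is constant with fiber MU on the loops along which $TQ$ is orientable, and with fiber $\Sigma^{-1}\MU$ on the others. The system $\calV:\calL Q\to\BGL(\MU)$ is built from Cauchy-Riemann operators and is recalled in Subsection \ref{subsec:index}.

Two questions remain. The first is to identify $\calV$. Real Bott periodicity and the complex orientation of MU give a map $\rO\to\BGL(\MU)$. Conjecture 1.9 of \cite{Bla26} states that the Thom spectrum in \eqref{eqn:blakey} is unchanged if $\calV$ is replaced by
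\begin{equation}
\tV:\calL Q\xrightarrow{\calL[TQ]}\calL\BO\to\Omega\BO\simeq\rO\to\BGL(\MU).
\end{equation}

The second is to decide when $\FMU$ \emph{descends}, i.e., is equivalent to $Y\otimes_\bbS\MU$ for some spectrum $Y$. Blakey and Porcelli \cite{BP26} found an obstruction with complex coefficients, valid for any graded Liouville manifold. They deduced that $\FMU$ does not descend for $Q=\bbC P^n$ with $n\geq3$ odd. For $n$ even the symplectic cohomology is torsion, their obstruction vanishes, and they left the question open, cf. \cite[Part 1.3.1]{BP26}.

\subsection{Main results}

\begin{notation}
Let $\ev:\calL Q\to Q$ be evaluation at $0\in S^1=\bbR/\bbZ$. For a real bundle $E$ on $Q$, pull $E$ back to $\calL Q\times S^1$ and subtract $\ev^*E$; this gives a class $\sigma(E)\in KO^{-1}(\calL Q)$. We use the same symbol for complex bundles and complex $K$-theory, and write $d:H^*(Q)\to H^{*-1}(\calL Q)$ for the analogous transgression. A class $f\in KO^{-1}(X)=[X,\rO]$ determines an MU-local system $\Phi(f)$ on $X$, so that $\tV=\Phi(\sigma(TQ))$. Finally, $\eta$ is the generator of $KO^{-1}(\mathrm{pt})$.
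\end{notation}

Our first result makes \eqref{eqn:blakey} explicit.

\begin{thm}\label{thm:main}
For every $Q$, we have $\calV\simeq\Phi\big(\sigma(TQ)+\eta\cdot\ev^*TQ\big)$. Consequently,
\begin{equation}
\FMU\simeq(\calL Q)^{\Sigma^{-\ev^*TQ}\tV\otimes\epsilon}.
\end{equation}
Moreover, $\calV\otimes\epsilon$ is pulled back from the homotopy orbits $(\calL Q)_{hS^1}$.
\end{thm}

The sign of $\sigma$ is a convention, fixed in Subsection \ref{subsec:eigen}. Reversing loops changes this sign and preserves $\ev$ and $\epsilon$, so no Thom spectrum depends on it.

\begin{thm}\label{thm:conj}
We have $\calV\simeq\tV$ if and only if $TQ$ is $\MU$-orientable. In particular, \cite[Conjecture 1.9]{Bla26} holds for stably complex $Q$. The conjecture is false for $\bbR P^2$, for the Wu manifold $\mathrm{SU}(3)/\SO(3)$, and for some closed $7$-connected manifold.
\end{thm}

Descent is governed by a complex version of the polarization class of \cite{CJS95},
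\begin{equation}
\rho(Q)\equiv\sigma(TQ\otimes\bbC)\in K^{-1}(\calL Q).
\end{equation}

\begin{thm}\label{thm:descent}
\leavevmode
\begin{enumerate}
\item For every $Q$, the system $\calV$ lifts to $\BGL(\bbS)$ if and only if $\rho(Q)=0$. In that case $\FMU$ descends.
\item Let $Q$ be spin, and suppose that $d(p_1/2)\in H^3(\calL Q;\bbZ)$ does not have order exactly $2$. Then $\FMU$ descends if and only if $\rho(Q)=0$.
\item Let $Q$ be any spin manifold. If $\FMU$ descends, then $\rho(Q)$ vanishes in $K[\frac12]^{-1}(\calL Q)$.
\item There is a spin manifold $Q$ with $\rho(Q)\neq0$ for which $\FMU$ descends.
\end{enumerate}
\end{thm}

Part (2) applies, for instance, to all string manifolds.

\begin{cor}\label{cor:formal}
Let $Q$ be simply connected, spin and rationally formal. If $\FMU$ descends, then the rational Pontryagin classes of $Q$ vanish in positive degrees. The converse holds if $H^*(Q;\bbZ)$ is torsion-free.
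\end{cor}

Thus, for a simply connected spin 4-manifold, $\FMU$ descends exactly when the signature is zero. Without the spin hypothesis, descent can occur although $\rho(Q)$ is rationally non-zero.

\begin{thm}\label{thm:CPn}
The $\MU$-Floer homotopy type of $T^*\bbC P^n$ descends if and only if $n=1$ or $n$ is even.
\end{thm}

The odd cases are due to \cite{BP26}. For $n$ even we construct the spectrum $Y$ explicitly.

\subsection{Methods and scope}
We use \eqref{eqn:blakey} as a black box, and only to pass from Thom spectra to $\FMU$. To compute $\calV$, we choose Cauchy-Riemann operators that can be solved by separation of variables. Their kernels are sums of eigenspaces of the holonomy of $TQ$. The description of Bott periodicity by such eigenspaces goes back to Atiyah-Singer \cite{AS69} and Harris \cite{Har80}; cf. \cite{Beh02} for the real case. Our obstruction to descent uses the universal derivation $\MU\to\MU\otimes bu$ of Basterra-Mandell \cite{BM05}.

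The twist by $-TQ$ is familiar from string topology \cite{CJ02}, and its orientation line already appears in the local system of \cite{Abo14}. A related appearance of $\eta$ in Floer homotopy theory is in \cite{PS25}.

\begin{rem}
The last assertion of Theorem \ref{thm:main} provides a rotation-invariant local system, as asked for in \cite[Question 1]{Bla26}. We do not prove that the equivalence \eqref{eqn:blakey} is equivariant or multiplicative. We also do not characterize descent for all non-spin manifolds, or when $d(p_1/2)$ has order $2$. Theorems \ref{thm:CPn} and \ref{thm:descent}(4) show that $\rho(Q)$ alone does not decide these cases.
\end{rem}

\section{Real bundles modulo complex bundles}
This section contains the homotopy-theoretic preliminaries. We write $bo$ and $bu$ for the connected covers of $ko$ and $ku$, and form quotients along realification.

\subsection{Bott periodicity}
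Let $\calC_N$ be the topological category whose objects are the linear subspaces of $\bbR^N$. A morphism $V\to V'$ is an inclusion together with an orthogonal complex structure on $V'\ominus V$. The nerve of $\calC\equiv\bigcup_N\calC_N$ models the bar construction for the action of $\coprod_k\BU(k)$ on $\coprod_k\BO(k)$. Since $\pi_0|\calC|=\bbZ/2$ is a group and group completion preserves colimits, we have $|\calC|\simeq\Omega^\infty(ko/ku)$. The identity component is $\Omega^\infty(bo/bu)=\mathrm{B(O/U)}$.

A point of $|\calC_N|$ is given by subspaces $V_0\subset\cdots\subset V_k$, complex structures $J_1,\ldots,J_k$ and barycentric coordinates $t_0,\ldots,t_k$. Send it to the orthogonal transformation which is
\begin{equation}\label{eqn:bott}
-1\text{ on }V_0,\qquad\exp\big(\pi(t_i+\cdots+t_k)J_i\big)\text{ on }V_i\ominus V_{i-1},\qquad1\text{ on }V_k^\perp.
\end{equation}
By the spectral theorem this is a homeomorphism $|\calC_N|\to\rO(N)$, and it respects direct sums. On edges it gives Bott's geodesics. The resulting equivalence $\Omega^\infty(ko/ku)\simeq\rO$ is the Bott equivalence.

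An object $V$ is sent to the reflection in $V$, so $ko\to ko/ku$ corresponds to multiplication by $\eta$. The boundary map $\partial:ko/ku\to\Sigma ku$ corresponds, up to sign, to complexification $\rO\to\mathrm{U}$.

The $J$-homomorphism and the canonical nullhomotopy of $bu\to bgl_1(\MU)$ give
\begin{equation}
j:bo/bu\to bgl_1(\MU).
\end{equation}
For $f\in KO^{-1}(X)$, let $\bar f:X\to\SO$ be obtained by subtracting $\eta$ on those components of $X$ which $f$ does not map to $\SO$. We set $\Phi(f)\equiv j\circ\bar f$. Then
\begin{equation}\label{eqn:Phi}
\Phi(f+f')\simeq\Phi(f)\otimes\Phi(f'),\qquad\Phi(\eta V)\simeq\Sigma^{V-\operatorname{rank}V}\MU.
\end{equation}
If $f$ is presented by a functor to $\calC$, then $\Phi(f)$ is glued from the modules $\Sigma^{V-\dim V}\MU$, using the Thom isomorphisms of the complex vector spaces $V'\ominus V$.

\subsection{Eigenspaces}\label{subsec:eigen}
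Let $X$ be paracompact, $E\subset X\times\bbR^N$ a subbundle, and $g$ an orthogonal automorphism of $E$. For $0<\lambda<\pi$, let $U_\lambda\subset X$ be the open set where $e^{i\lambda}$ is not an eigenvalue of $g$. Over $U_\lambda$, let $V_\lambda\subset E$ be the real subbundle corresponding to the eigenvalues $e^{i\nu}$ with $|\nu|<\lambda$. For $\lambda<\mu$, give $V_\mu\ominus V_\lambda$ the complex structure in which the eigenvalues of $g$ lie in the upper half-plane.

These data define a map from the ordered \v{C}ech nerve of $\{U_\lambda\}$ to the nerve of $\calC$. The former has realization equivalent to $X$, cf. \cite{Seg68}. Hence we obtain a class $\kappa(E,g)\in KO^{-1}(X)$. Let $[g]\in KO^{-1}(X)$ be the class of $g\oplus1:X\to\rO(N)$.

\begin{lem}\label{lem:kappa}
We have $\kappa(E,g)=\eta E-[g]$.
\end{lem}

\begin{proof}
Choose a partition of unity $(t_\lambda)$ subordinate to $\{U_\lambda\}$. By \eqref{eqn:bott}, $\kappa(E,g)$ is represented by the following map to $\rO(N)$. It is the identity on $E^\perp$. On the summand of $E_x$ where $g=\exp(\nu J)$ with $0\leq\nu\leq\pi$, it is $\exp(h_x(\nu)J)$, where
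\begin{equation}
h_x(\nu)\equiv\pi\sum_{\lambda>\nu}t_\lambda(x).
\end{equation}
This function is jointly continuous near the spectrum of $g$, with $h_x(0)=\pi$ and $h_x(\pi)=0$. Interpolating linearly between $h_x(\nu)$ and $\pi-\nu$ gives a homotopy to $(-g^{-1})\oplus1$. This is the product of the reflection in $E$ with $g^{-1}\oplus1$.
\end{proof}

Now let $E\to Q$ be a Euclidean bundle with a metric connection. Its holonomy is an automorphism $g$ of $\ev^*E$, and the pullback of $E$ to $\calL Q\times S^1$ is the mapping torus of $g$. Thus $\sigma(E)=\pm[g]$, and we choose the convention $\sigma(E)=-[g]$. Lemma \ref{lem:kappa} becomes
\begin{equation}\label{eqn:tau}
\kappa(\ev^*E,g)=\tau(E),\qquad\text{where}\quad\tau(E)\equiv\sigma(E)+\eta\cdot\ev^*E.
\end{equation}

\subsection{Milnor primitives}
For an MU-module $M$, put $H^*_\MU(M)\equiv\pi_{-*}\operatorname{Hom}_\MU(M,H\bbF_2)$. Let $\beta_i$ be the Milnor primitive of degree $m=2^{i+1}-1$. For $i\geq1$ it is the first $k$-invariant of connective Morava $K$-theory, which is an MU-module; for $i=0$ it is the Bockstein. So $\beta_i$ lifts to a map of MU-modules and acts naturally on $H^*_\MU(M)$.

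View $f\in KO^{-1}(X)$ as a virtual bundle on $X\times S^1$, and let $\theta$ generate $H^1(S^1;\bbF_2)$. Define $x_m(f)\in H^m(X;\bbF_2)$ by $w_{m+1}(f)=\theta x_m(f)$. The classes $x_m$ are additive. If $V$ has Stiefel-Whitney roots $y_k$, then
\begin{equation}
w(\eta V)=\prod_k\frac{1+y_k+\theta}{1+y_k}=1+\theta\sum_k\frac1{1+y_k}.
\end{equation}
Thus $x_m(\eta V)$ is the power sum $s_m(V)$. Writing $w$ for both $w(TQ)$ and its pullback along $\ev$, the pullback of $TQ$ to $\calL Q\times S^1$ has total class $w+\theta\,dw$. Hence
\begin{equation}\label{eqn:xm}
x_m(\sigma(TQ))=(w^{-1}dw)_m,\qquad x_m(\tau(TQ))=(w^{-1}dw)_m+s_m(TQ).
\end{equation}

\begin{lem}\label{lem:milnor}
Let $U\in H^0_\MU(X^{\Phi(f)})$ be the Thom class and $m=2^{i+1}-1$. For $y\in H^*(X;\bbF_2)$,
\begin{equation}
\beta_i(Uy)=U\big(\beta_iy+x_m(f)y\big).
\end{equation}
The orientation character of $\Phi(f)\otimes_\MU H\bbZ$ is $x_1(f)$.
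\end{lem}

\begin{proof}
For $f=\eta V$ these are the classical formulas for a Thom space. In general, pull back $\BO\to\SO$ along $\bar f$ to obtain a fibration $P\to X$ with fiber $\BU$. Over $P$, the class $f$ has the form $\eta V$. Since $H^*(\BO;\bbF_2)\to H^*(\BU;\bbF_2)$ is onto, the Leray-Hirsch theorem shows that $H^*(X;\bbF_2)\to H^*(P;\bbF_2)$ is injective. The lemma follows by naturality.
\end{proof}

\section{The Viterbo local system}
We now compare $\calV$ with the eigenspace construction.

\subsection{Index theory}\label{subsec:index}
We restate the definition in \cite[Part 5.2.1]{Bla26} in a form that makes its choices visible. We work with smooth loops. For a loop $\gamma$, let $A\equiv i\nabla_t$ act on sections of $\gamma^*T(T^*Q)=\gamma^*TQ\otimes\bbC$, where $\nabla$ is the Levi-Civita connection. An \emph{end} over $\gamma$ is an invertible operator $A+S$, with $S$ a Hermitian endomorphism. Using another unitary connection, or an exponential weight, only changes $S$.

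An end $a$ over $\gamma$ has a \emph{cap} $D_a$. This is a Cauchy-Riemann operator on $(-\infty,0]\times S^1$, asymptotic to $a$, with boundary condition $\gamma^*TQ$. Two ends $a,b$ and a path $\Gamma$ between their loops determine a complex linear Cauchy-Riemann operator $D_\Gamma$ on $\bbR\times S^1$, asymptotic to $b$ at $-\infty$ and to $a$ at $+\infty$. Both operators are chosen from convex sets. Parallel transport along $\Gamma$ identifies $D_\Gamma\#D_a$ with a cap for $b$, and linear gluing gives
\begin{equation}\label{eqn:gluing}
\ind D_\Gamma\oplus\ind D_a\cong\ind D_b.
\end{equation}
Linear gluing works in families and is coherently associative; this is part of the definition of $\calV$. For surjective operators, the gluing isomorphism is given by cutting off, adding, and projecting orthogonally to the kernel, cf. \cite{FH93}.

Let $\calE$ be a space parametrizing ends, whose image meets every component of $\calL Q$. Let $\calE_\bullet$ be the homotopy \v{C}ech nerve of $\calE\to\calL Q$. Its $k$-simplices are $k+1$ points of $\calE$ joined by $k$ paths in $\calL Q$, and $|\calE_\bullet|\simeq\calL Q$. The isomorphisms \eqref{eqn:gluing} define a map from $\calE_\bullet$ to the bar construction for $\bbZ\times\BU$ acting on $\bbZ\times\BO$. Realizing it gives
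\begin{equation}
\mathrm{Ind}:\calL Q\to\Omega^\infty(ko/ku).
\end{equation}
Its homotopy class does not depend on $\calE$, because the simplicial map for any $\calE$ is pulled back from the one for the space of all ends.

In \cite{Bla26}, one end is chosen at each critical point of a Morse function on each finite-dimensional approximation of $\calL Q$. Every other loop is joined to a critical point by a flow line. The fibers of $\calV$ are the stable spheres of the $\ind D_a$, smashed with MU, and the transition maps are \eqref{eqn:gluing} combined with the Thom isomorphism of $\ind D_\Gamma$. In other words,
\begin{equation}\label{eqn:V}
\calV=\Phi(\mathrm{Ind}),
\end{equation}
computed using this discrete set of ends. We will use a different $\calE$.

\subsection{Separation of variables}

\begin{prop}\label{prop:ind}
We have $\mathrm{Ind}=\kappa(\ev^*TQ,g)$, where $g$ is the holonomy of $\nabla$.
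\end{prop}

\begin{proof}
Let $E_\nu$ be the $\nu$-eigenspace of $A$. Evaluation at $t=0$ identifies it with $\ker(g-e^{i\nu})$, and complex conjugation exchanges $E_\nu$ and $E_{-\nu}$. In particular, $A-\lambda$ is an end exactly over $U_\lambda$. Take $\calE=\coprod_\lambda U_\lambda$. Using constant paths, the ordered \v{C}ech nerve of $\{U_\lambda\}$ maps to $\calE_\bullet$ over $\calL Q$, and this map is an equivalence on realizations. So we may compute $\mathrm{Ind}$ on the ordered \v{C}ech nerve.

We use only operators of the form
\begin{equation}
D_\chi\equiv\partial_s+A-\chi(s),
\end{equation}
where $\chi$ is real and is constant near each infinite end. This class is closed under gluing and convex combinations. The $E_\nu$-component of a solution is $\exp\big(\int_0^s(\chi-\nu)\big)u_\nu$ with $u_\nu\in E_\nu$.

Consider a cap with $\chi=\lambda$ near $-\infty$. Decay forces $u_\nu=0$ for $\nu>\lambda$, and the boundary condition says $u_{-\nu}=\bar u_\nu$. So the kernel is the real part of $\bigoplus_{|\nu|<\lambda}E_\nu$, which is $V_\lambda$. A decaying solution of the adjoint equation has only components with $\nu>\lambda>0$. The adjoint boundary condition $u_{-\nu}=-\bar u_\nu$ forces these to vanish. Hence the cap is surjective.

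Consider a cylinder with $\chi=\mu$ near $-\infty$ and $\chi=\lambda\leq\mu$ near $+\infty$. The same calculation shows that it is surjective, with kernel $\bigoplus_{\lambda<\nu<\mu}E_\nu$. The map $u\mapsto u+\bar u$ identifies this kernel complex linearly with $V_\mu\ominus V_\lambda$.

It remains to compare the gluing maps with the standard isomorphisms $(V_\mu\ominus V_\lambda)\oplus V_\lambda\cong V_\mu$. Cutting off by a function of $s$ and projecting orthogonally both preserve the decomposition according to $|\nu|$. On each summand, the gluing map is the standard one multiplied by a ratio of integrals of non-negative, non-zero functions of $s$. So it differs from the standard isomorphism by a positive function of $|A|$. The same holds for iterated gluings, for all choices of neck lengths, cutoffs and functions $\chi$. It therefore holds for all the associativity homotopies. Positive functions of $|A|$ form a convex set, so linear interpolation deforms the index data, with all their coherences, to the data defining $\kappa$.
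\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eqn:V}, Proposition \ref{prop:ind} and \eqref{eqn:tau}, we have $\calV\simeq\Phi(\tau(TQ))$. Since $\eta=-\eta$, \eqref{eqn:Phi} gives $\Sigma^{-\dim Q}\calV\simeq\Sigma^{-\ev^*TQ}\tV$. Now apply \eqref{eqn:blakey}.

The operator $A$ commutes with rotation of loops. Thus the sets $U_\lambda$ are invariant. The bundles $V_\lambda$, viewed as sums of eigenspaces of $A$, are $S^1$-equivariant, and so are the complex structures on their differences. Hence $\kappa$ is defined on $(\calL Q)_{hS^1}$. So is $\epsilon$, which is constant on each component.
\end{proof}

\section{Counterexamples to the conjecture}
The following standard construction is used here and in Subsection \ref{subsec:spin}.

\begin{lem}\label{lem:thicken}
Let $\xi$ be a real vector bundle over a finite connected complex $B$, and let $k\geq2$. There are a closed manifold $Q$ and a $k$-connected map $p:Q\to B$, admitting a homotopy section, such that $TQ$ is stably isomorphic to $p^*\xi$.
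\end{lem}

\begin{proof}
Let $W$ be the disk bundle of $\xi$ over a regular neighborhood of $B$ in Euclidean space. Take $Q=\partial(W\times D^{k+1})$.
\end{proof}

\begin{prop}\label{prop:counter}
Let $c=2^i\geq2$, and let $Q$ be $(c-1)$-connected. Suppose that $H^c(Q;\bbF_2)$ is spanned by $w_c$, and that
\begin{equation}
w_{2c-1}\neq0,\qquad w_{2c}=0,\qquad\beta_iw_c=w_cw_{2c-1}.
\end{equation}
Then $(\calL Q)^\calV$ and $(\calL Q)^{\tV}$ are inequivalent $\MU$-modules.
\end{prop}

\begin{proof}
We use $\bbF_2$-coefficients and suppress $\ev^*$. The transgression $d$ is a derivation and commutes with Steenrod operations. Put $a\equiv dw_c$. The Serre spectral sequence of $\ev$ shows that $a$ is a basis of $H^{c-1}(\calL Q)$. Wu's formula gives $Sq^{c-1}w_c=w_{2c-1}$. Therefore
\begin{equation}
a^2=dw_{2c-1},\qquad\beta_ia=d(w_cw_{2c-1})=w_{2c-1}a+w_ca^2.
\end{equation}
By \eqref{eqn:xm} and the connectivity of $Q$,
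\begin{equation}
x_{2c-1}(\sigma(TQ))=w_ca,\qquad x_{2c-1}(\tau(TQ))=w_ca+w_{2c-1}.
\end{equation}
For both modules, $H^{c-1}_\MU$ is spanned by $Ua$. Lemma \ref{lem:milnor} gives $\beta_i(Ua)=0$ for $\calV$, and $\beta_i(Ua)=Uw_{2c-1}a$ for $\tV$. It remains to show that $w_{2c-1}a\neq0$.

Let $a_0$ be the restriction of $a$ to $\Omega Q$. It is primitive, and $a_0^2$ is the loop suspension of $w_{2c-1}$. Since $\Sigma\Omega Q\to Q$ is $(2c-1)$-connected, $a_0^2\neq0$. The coproduct of $a_0^3$ has $a_0^2\otimes a_0$ as a component, so $a_0^3\neq0$. Under the rotation map $S^1\times\Omega Q\to\calL Q$, the class $w_{2c-1}$ pulls back to $\theta a_0^2$. Hence $w_{2c-1}a$ pulls back to $\theta a_0^3\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
By Theorem \ref{thm:main}, $\calV$ and $\tV$ differ by $\ev^*\Phi(\eta TQ)$. As $\ev$ has a section, this is trivial exactly when $TQ$ is MU-orientable.

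For simply connected $Q$, the system $\epsilon$ is trivial, so Proposition \ref{prop:counter} contradicts the conjecture whenever it applies. The Wu manifold has cohomology $\bbF_2[w_2,w_3]/(w_2^2,w_3^2)$, with $w_4=0$ and $\beta_1w_2=Sq^2w_3=w_2w_3$. So the proposition applies with $c=2$.

Next, let $B$ be the 15-skeleton of a finite type model of $\mathrm{BString}$. Then $B$ is 7-connected, $w_8$ spans $H^8(B;\bbF_2)$, and $w_{15}\neq0$, cf. \cite{Sto63}. Apply Lemma \ref{lem:thicken} with $k=16$. The classes $w_{16}$, $\beta_3w_8$ and $w_8w_{15}$ of $Q$ are pulled back from $B$, so they vanish. The proposition applies with $c=8$.

Finally, let $Q=\bbR P^2$. Write $\calL_0$ and $\calL_1$ for the components of contractible and non-contractible loops. After base change to $H\bbQ$, the homotopy in degree $-2$ of either Thom spectrum is
\begin{equation}
H_0(\calL_0;\bbQ^\pm)\oplus H_1(\calL_1;\bbQ^\pm),
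\end{equation}
where $\bbQ^\pm$ is the corresponding rank one local system. The generator of $\pi_1Q$ acts by $-1$ on $\pi_2Q=\bbZ$, so $\pi_1\calL_1$ is finite and the second summand vanishes. On $\calL_0$ we have $dw_1=0$ and $dw_2=d(w_1^2)=0$. By \eqref{eqn:xm}, the orientation character on $\calL_0$ is zero for $\tV$ and is $\ev^*w_1\neq0$ for $\calV$. So the first summand is $\bbQ$ for $\tV$ and $0$ for $\calV$.
\end{proof}

\section{Descent to the sphere spectrum}

\subsection{An obstruction}
For $f\in KO^{-1}(X)$, consider $\partial\bar f\in(\Sigma bu)^0(X)=[X,\mathrm{SU}]$. This group injects into $K^{-1}(X)=[X,\mathrm U]$, and the image of $\partial\bar f$ is the complexification of $f$, up to sign. Complexification kills $\eta$, so for $f=\tau(TQ)$ the image is $\pm\rho(Q)$.

\begin{prop}\label{prop:obstruction}
Let $\Psi=\Phi(f)$, and let $A$ be a connective $\mathbb E_\infty$-algebra over $\MU$. Suppose that either
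\begin{enumerate}
\item[(a)] $\Psi$ lifts to $\BGL(\bbS)$, or
\item[(b)] $X^\Psi$ descends and $\Psi\otimes_\MU A$ is trivial.
\end{enumerate}
Then the image of $\partial\bar f$ in $(A\otimes\Sigma bu)^0(X)$ is zero.
\end{prop}

\begin{proof}
Let $R=A\oplus(A\otimes bu)$ be the trivial square-zero extension, so that $gl_1(R)\simeq gl_1(A)\oplus(A\otimes bu)$. Recall that $\mathbb E_\infty$-maps $\MU\to R$ correspond to nullhomotopies of $bu\to bgl_1(\bbS)\to bgl_1(R)$, cf. \cite{ABGHR}. Let $i_0$ be the composite $\MU\to A\to R$. Let $i_1$ be obtained by changing the corresponding nullhomotopy by
\begin{equation}
\delta:bu\to A\otimes bu\to gl_1(R).
\end{equation}
The maps $i_0$ and $i_1$ agree after projection to $A$. The two induced maps $bo/bu\to bgl_1(R)$ differ by $\pm\Sigma\delta\circ\partial$. Since $A\otimes bu$ is a summand of $gl_1(R)$, it suffices to prove that $i_{0*}\Psi\simeq i_{1*}\Psi$.

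In case (a) this holds because $i_0$ and $i_1$ agree on $\bbS$. In case (b), an equivalence $X^\Psi\simeq Y\otimes\MU$ gives equivalences of $R$-modules
\begin{equation}
X^{i_{1*}\Psi}\simeq Y\otimes R\simeq X^{i_{0*}\Psi},
\end{equation}
whose composite becomes the identity after base change to $A$. The system $i_{0*}\Psi$ is trivial, so there is a Thom class $X^{i_{0*}\Psi}\to R$. Composing, we obtain a map from $i_{1*}\Psi$ to the constant system $R$ which is an equivalence after base change to $A$. As $\pi_0R=\pi_0A$, it is already an equivalence. So $i_{1*}\Psi$ is trivial as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}(1)--(3)]
Put $f=\tau(TQ)$. If $\rho(Q)=0$, then $\partial\bar f=0$, so $\bar f$ lifts to a virtual bundle $V$ of rank zero. Then $\calV\simeq\Sigma^V\MU$, and $\FMU$ descends. Conversely, suppose that $\calV$ lifts. Apply Proposition \ref{prop:obstruction}(a) with $A=\MU$, followed by the map $\MU\otimes bu\to K\otimes K\to K$. This gives $\rho(Q)=0$ and proves (1).

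Now suppose that $Q$ is spin and $\FMU$ descends. The system $\epsilon$ is trivial, so $(\calL Q)^\calV$ descends. The class $\sigma(TQ)$ lifts to a map $\calL Q\to\mathrm{Spin}$, which pulls back a generator of $H^3(\mathrm{Spin};\bbZ)$ to $\pm d(p_1/2)$. The system $\Phi(\eta TQ)$ is trivial over both $\mathrm{MSO}$ and $\mathrm{MSpin}^c$.

Over $\mathrm{MSO}$, the map $j$ factors through $bo/bso=\Sigma H\bbF_2$. Since Spin is simply connected, $\calV\otimes_\MU\mathrm{MSO}$ is trivial. So Proposition \ref{prop:obstruction}(b) applies with $A=\mathrm{MSO}$. Composing with Sullivan's orientation $\mathrm{MSO}\to K[\frac12]$ proves (3). Composing instead with $\mathrm{MSO}\to H\bbZ$ and $c_1:bu\to\Sigma^2H\bbZ$ shows that the generator of $H^3(\mathrm{SU};\bbZ)$ pulls back to zero along $\partial\bar f$. As $\pi_3\mathrm{Spin}\to\pi_3\mathrm{SU}$ is multiplication by $\pm2$, this says $2d(p_1/2)=0$.

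Under the hypothesis of (2), it follows that $d(p_1/2)=0$. Over $\mathrm{MSpin}^c$, the map $j$ factors through $bo/bspin^c$, whose homotopy lies in degrees $1$ and $3$. Any map from Spin to $\Omega^\infty(bo/bspin^c)$ factors through the Postnikov section $K(\bbZ,3)$. Hence $\calV\otimes_\MU\mathrm{MSpin}^c$ is trivial. Apply Proposition \ref{prop:obstruction}(b) with $A=\mathrm{MSpin}^c$, and compose with the Atiyah-Bott-Shapiro orientation $\mathrm{MSpin}^c\to K$. We obtain $\rho(Q)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:formal}]
Put $H=H^*(Q;\bbQ)$. By formality and iterated integrals \cite{GJP91}, $H^*(\calL Q;\bbQ)$ is the Hochschild homology of $H$, and $dy$ is the class of $1\otimes y$. Since $y\mapsto|y|y$ is a derivation, $y'\otimes y\mapsto|y|y'y$ defines a map $HH_1(H)\to H$. Therefore $d$ is injective in positive degrees.

If $\FMU$ descends, Theorem \ref{thm:descent}(3) gives $d\operatorname{ch}(TQ\otimes\bbC)=0$, so the rational Pontryagin classes vanish. Conversely, suppose that they vanish and that $H^*(Q;\bbZ)$ is torsion-free. Then $K^0(Q)$ is torsion-free, so $TQ\otimes\bbC$ is stably trivial and $\rho(Q)=0$.
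\end{proof}

\subsection{Complex projective spaces}
Let $Q=\bbC P^n$, let $L$ be the hyperplane bundle, and let $x$ be its MU-Euler class. Put
\begin{equation}
\Lambda\equiv\MU^{-*}(Q)=\MU_*[x]/(x^{n+1}),\qquad|x|=-2.
\end{equation}
Using the universal formal group law, define the power series $v\equiv[-1](x)/x$ and $\langle2\rangle(x)\equiv[2](x)/x$. Let $F$ be the free MU-module with $\pi_*F=\Lambda[t]$, where $|t|=2n$. Maps between free MU-modules are determined by their effect on homotopy groups.

\begin{prop}\label{prop:CPn}
There is an integer $a$ such that $\FMU$ is the cofiber of the endomorphism of $F$ given by multiplication by $v^{\pm(n+1)}(1+ax^nt)-1$, for one choice of sign.
\end{prop}

\begin{proof}
Since $TQ\oplus\bbC\cong L^{\oplus(n+1)}$, we have $\calV\simeq\Phi(\tau(L))^{\otimes(n+1)}$. The holonomy of $L$ is a scalar $z:\calL Q\to S^1$. By \eqref{eqn:tau}, $\tau(L)$ is the pullback along $(z,\ev)$ of the class $\kappa(L,z)$ on $S^1\times Q$.

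Write $z=e^{i\nu}$ with $|\nu|\leq\pi$, and fix $0<\lambda<\mu<\pi$. On the arc $|\nu|<\mu$ we have $V_\mu=L$, and on the arc $|\nu|>\lambda$ we have $V_\lambda=0$. On the two components of the overlap, $V_\mu\ominus V_\lambda$ is $L$ and $\bar L$ respectively. The ratio of the Thom classes of $\bar L$ and $L$ is $v$, as one sees from their Euler classes over $\bbC P^\infty$. So $\Phi(\kappa(L,z))$ is trivial along $Q$ and has monodromy $v^{\pm1}$ around $S^1$.

Let $\widetilde X$ be the space of pairs $(\gamma,\nu)\in\calL Q\times\bbR$ with $z(\gamma)=e^{i\nu}$, and let $T$ be its deck transformation. Then $(\calL Q)^\calV$ is the cofiber of $v^{\pm(n+1)}T-1$ acting on $\Sigma^\infty_+\widetilde X\otimes\MU$.

If we use Moore loops, $\widetilde X\to Q$ is a fiberwise monoid, and $T$ is multiplication by the section $\zeta:q\mapsto(\mathrm{const}_q,2\pi)$. The fiber is the homotopy fiber of $\Omega\bbC P^n\to\Omega\bbC P^\infty$, namely $\Omega S^{2n+1}$. Let $\calA$ be the local system of MU-algebras on $Q$ given by the fiberwise MU-homology. Its fibers have homotopy $\MU_*[t]$. Poincar\'e duality gives
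\begin{equation}
\Sigma^{-2n}\Sigma^\infty_+\widetilde X\otimes\MU\simeq\Gamma(Q;\calA),
\end{equation}
compatibly with endomorphisms of $\calA$. The Atiyah-Hirzebruch spectral sequence for the right hand side is concentrated in even degrees, so it collapses. Lift $t$ to an element in the kernel of the augmentation $\pi_*\Gamma(Q;\calA)\to\Lambda$. Then $\pi_*\Gamma(Q;\calA)=\Lambda[t]$ as a ring.

The class of $\zeta$ has degree $0$ and augmentation $1$. The ring $\Lambda$ vanishes below degree $-2n$, and equals $\bbZ x^n$ in that degree. Hence $\zeta=1+ax^nt$ for some $a\in\bbZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CPn}]
For $n$ odd, $\bbC P^n$ is spin and formal with torsion-free cohomology, and $p_1$ is $n+1$ times the square of the hyperplane class. So Corollary \ref{cor:formal} gives descent exactly when $n=1$.

Let $n$ be even. The series $v$ has constant term $-1$, so $1+v+\cdots+v^n$ is a unit. In any formal group law, the ordinary and formal differences of two variables agree up to a unit. Hence $x-[-1](x)$ is a unit multiple of $[2](x)$, and $v-1$ is a unit multiple of $\langle2\rangle(x)$. It follows that $v^{\pm(n+1)}-1$ is a unit multiple of $\langle2\rangle(x)$. Units of degree zero in $\Lambda$ act on $x^n$ by $\pm1$. By Proposition \ref{prop:CPn}, after possibly changing the sign of $a$,
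\begin{equation}\label{eqn:CPeven}
\FMU\simeq\operatorname{cofib}\big(\langle2\rangle(x)+ax^nt:F\to F\big).
\end{equation}

We realize this map over the sphere. The Thom isomorphism and Poincar\'e duality identify the MU-homology of both Thom spaces $Q^L$ and $Q^{L^{\otimes2}}$ with $\Sigma^{2n+2}\Lambda$. Fiberwise squaring defines $\phi:Q^L\to Q^{L^{\otimes2}}$. It pulls the Thom class of $L^{\otimes2}$ back to $\langle2\rangle(x)$ times that of $L$, so it induces multiplication by $\langle2\rangle(x)$. Let
\begin{equation}
\psi:Q^L\to S^{2n+2}\to\Sigma^{2n}Q^{L^{\otimes2}}
\end{equation}
be the collapse onto the top cell followed by the inclusion of the bottom cell. These two maps induce $y(x)\mapsto y(0)$ and $1\mapsto x^n$, so $\psi$ induces multiplication by $x^n$. Let $C$ be the cofiber of the stable map
\begin{equation}
\phi+a\psi:\bigvee_{k\geq0}\Sigma^{2nk}Q^L\to\bigvee_{k\geq0}\Sigma^{2nk}Q^{L^{\otimes2}},
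\end{equation}
where $\phi$ preserves $k$ and $\psi$ raises it by one. After tensoring with MU, this is the $(2n+2)$-fold suspension of the map in \eqref{eqn:CPeven}. Thus $\FMU\simeq\Sigma^{-2n-2}C\otimes\MU$.
\end{proof}

\subsection{An exceptional spin manifold}\label{subsec:spin}
It remains to prove Theorem \ref{thm:descent}(4). We take $Q=Q_1\times Q_2$, where the module of $Q_1$ makes a non-zero twist on $\calL Q_2$ invisible. Write $P^k\equiv S^{k-1}\cup_2e^k$, and let $v_1$ generate $\pi_2\MU$.

Let $\xi_1$ be the pullback to $P^4$ of a generator of $\widetilde{KO}(S^4)$. Let $Q_1\to P^4$ be given by Lemma \ref{lem:thicken}, and put $M\equiv(\calL Q_1)^\calV$. The manifold $Q_1$ is spin. The complexification of the generator is divisible by $2$, and $\widetilde K(P^4)=\bbZ/2$. So $\rho(Q_1)=0$, and $M$ descends.

\begin{lem}\label{lem:nilpotent}
For some $N$, the class $v_1^N\cdot\mathrm{id}_M$ is divisible by $2$ in $\pi_*\operatorname{End}_\MU(M)$.
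\end{lem}

\begin{proof}
The restriction of $\calV$ to $\Omega Q_1$ is an H-map. So $R\equiv(\Omega Q_1)^\calV$ has a unital multiplication over MU.

Let $y\in\pi_3\BGL(\MU)=\pi_2\MU$ be the image of a generator of $\pi_3\SO$. The class $x_3$ is non-zero on this generator, because $w_4$ is non-zero on a generator of $\widetilde{KO}(S^4)$. By Lemma \ref{lem:milnor}, $\beta_1U\neq0$ for the local system $y$ on $S^3$. Thus this system is not pulled back along a map of degree $2$, i.e., $y$ is an odd multiple of $v_1$.

The section $P^4\to Q_1$ has an adjoint $P^3\to\Omega Q_1$, along which $\calV$ pulls back to $P^3\to S^3\xrightarrow{\pm y}\BGL(\MU)$. The Thom spectrum of this composite has cells in degrees $0$, $2$ and $3$, and the last is attached by $(\pm y,2)$. Hence $y\cdot1$, and so $v_1\cdot1$, is divisible by $2$ in $\pi_2R$. Using the multiplication, $v_1\cdot\mathrm{id}_R$ is divisible by $2$.

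Since $\pi_1\MU=0$, the MU-module endomorphism $2$ of $\MU/2$ is null. So $v_1$ acts by zero on $R/2$. The skeleta of $Q_1$ give a finite filtration of $M/2$ whose quotients are sums of shifts of $R/2$. Thus some $v_1^N$ acts by zero on $M/2$. Then the composite of $v_1^N\cdot\mathrm{id}_M$ with $M\to M/2$ is null, which is the claim.
\end{proof}

Recall Adams' map $\alpha:P^{k+8}\to P^k$, defined for all large $k$ and compatible with suspension \cite{Ada66}. It induces an isomorphism in complex $K$-theory, and multiplication by $v_1^4$ in MU-cohomology. Take $k$ to be a large multiple of $8$, put $l=k+8N$, and define
\begin{equation}
\xi_2:P^l\xrightarrow{\alpha^N}P^k\to S^k\to\BO,
\end{equation}
where the last map is a generator. Then $\xi_2\otimes\bbC$ is the non-zero element of $\widetilde K(P^l)=\bbZ/2$. Let $\xi_2':P^{l-1}\to\SO$ be the adjoint of $\xi_2$.

\begin{lem}\label{lem:constant}
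The local system of $\MU$-modules $M\otimes_\MU\Phi(\xi_2')$ on $P^{l-1}$ is constant.
\end{lem}

\begin{proof}
The system $\Phi(\xi_2')$ corresponds to an element of
\begin{equation}
[P^{l-2},\mathrm{GL}_1(\MU)]\cong\widetilde{\MU}{}^0(P^{l-2})=(\pi_{l-2}\MU)/2.
\end{equation}
This element is in the image of $(\alpha^N)^*$. So it is the pullback, along $P^{l-2}\to S^{l-2}$, of a multiple of $v_1^N$. By Lemma \ref{lem:nilpotent}, the image of that multiple in $\pi_{l-2}\operatorname{End}_\MU(M)$ is divisible by $2$, and hence pulls back to zero on $P^{l-2}$. Therefore the classifying map $P^{l-1}\to\mathrm{BAut}_\MU(M)$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}(4)]
Let $B$ be the product of the torus $T^{l-2}$ and the Klein bottle $\bbR P^2\#\bbR P^2$. Collapsing the torus to its top cell, and the Klein bottle to one summand, gives
\begin{equation}
B\to S^{l-2}\wedge\bbR P^2=P^l.
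\end{equation}
Let $Q_2\to B$ be given by Lemma \ref{lem:thicken}, applied to the pullback of $\xi_2$. Then $Q\equiv Q_1\times Q_2$ is spin.

The K\"unneth formula shows that $\xi_2\otimes\bbC$ is non-zero in $\widetilde K(B)$. Write $B=B'\times S^1$ using a circle factor of the torus. The bundle is trivial on $B'\times\{0\}$, so its transgression is non-zero on the family of loops $\{b\}\times S^1$, $b\in B'$. This family lifts to $Q$ by means of the section. Hence $\rho(Q)\neq0$.

On the other hand, $\xi_2$ extends to an infinite loop map $\Omega^\infty\Sigma^\infty P^l\to\BO$. The retraction from free loops to based loops is natural for infinite loop maps. So $\sigma(TQ_2)$ factors as
\begin{equation}
\calL Q_2\to\calL B\to\Omega^\infty\Sigma^\infty P^{l-1}\to\SO,
\end{equation}
where the last map extends $\xi_2'$. Since $B$ is aspherical, each component of $\calL B$ is homotopy equivalent to a covering space of $B$, which has dimension $l$. By Freudenthal's theorem, the middle map factors through $P^{l-1}$ up to homotopy. Lemma \ref{lem:constant} now shows that $M\otimes_\MU\tV$ is constant on $\calL Q_2$. Using Theorem \ref{thm:main} and the additivity of $\tau$, we conclude that
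\begin{equation}
(\calL Q)^\calV\simeq M\otimes_\MU(\calL Q_2)^\calV\simeq M\otimes_\bbS(\calL Q_2)^{\dim Q_2-\ev^*TQ_2}.
\end{equation}
The last factor is a Thom spectrum over $\bbS$, and $M$ descends. Hence $\FMU$ descends.
\end{proof}

\end{document}
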